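\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\sZ}{{\mathsf Z}}
\newcommand{\sN}{{\mathsf N}}
\newcommand{\sA}{{\mathsf A}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ee}{{\mathbf e}}
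\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Relations and Dimensions of {\lowercase{$q$}}-MZVs of Fixed Depth]
{Linear Relations and Dimensions of {\lowercase{$q$}}-Analogs of Multiple Zeta Values
of Fixed Depth via Modular Transformations}
\date{}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bachmann and K\"uhn conjectured a formula of Broadhurst--Kreimer type for the dimension
of the space spanned by the $q$-analogs of multiple zeta values ($q$-MZVs) of weight at most $w$
and depth at most $d$. For every fixed $d$ we prove that their formula is an asymptotic
upper bound as $w\to\infty$, and that the true dimension has the predicted order of growth $w^{2d}$.
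We also determine the linear relations in every depth up to a space of dimension
$O(w^{2d-1})$: they are the solutions of an explicit system of linear equations.
The results are unconditional and concern the $q$-series themselves, not a formal model.
The leading constant is determined exactly only for $d\le2$. For $d\ge3$ our lower
bound for it is smaller than the conjectured value.
\end{abstract}

\maketitle

\section{Introduction}
The \emph{multiple zeta values} (MZVs)
\begin{equation*}
\zeta(s_1,\dots,s_d)=\sum_{k_1>\dots>k_d>0}k_1^{-s_1}\cdots k_d^{-s_d}
\qquad(s_1\ge2,\ s_2,\dots,s_d\ge1)
\end{equation*}
satisfy many $\Q$-linear relations. Broadhurst and Kreimer \cite{BroadhurstKr} predicted
how many independent values there are in each weight and depth. Their formula involves the
cusp forms for $\SL_2(\Z)$. Goncharov \cite{Goncharov} related the depth $d$ part of the problem
to the group $\GL_d(\Z)$, and Brown \cite{Brown} gave a homological form of the conjecture.

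The same question makes sense for $q$-analogs, where it is a question about power series.
Zhao \cite{Zhao} treated the various models uniformly and showed that they can be converted to
the type II values
\begin{equation*}
\mathfrak z_q[s_1,\dots,s_l]=\sum_{k_1>\dots>k_l>0}\ \prod_{j=1}^l
\Big(\frac{q^{k_j}}{1-q^{k_j}}\Big)^{s_j}\qquad(s_1\ge1,\ s_2,\dots,s_l\ge0).
\end{equation*}
He tabulated the relations in bounded weight and depth, and found that the double shuffle and
duality relations of the same range do not account for all of them. This leaves two
problems: to describe the relations, and to count the independent values.

Bachmann and K\"uhn \cite{BachmannKu} showed that the type II values span the same space as
Bachmann's \emph{bi-brackets} \cite{Bachmann}. Up to rational factors these are the series
\begin{equation}\label{equ:bibracket}
\sum_{\substack{m_1>\dots>m_d>0\\ n_1,\dots,n_d>0}}P(m,n)\,q^{m_1n_1+\dots+m_dn_d},
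\end{equation}
where $P$ is a monomial. The \emph{depth} is $d$ and the \emph{weight} is $d+\deg P$.
Let $\sZ_{w,d}$ be the span of $1$ and the bi-brackets of weight $\le w$ and depth $\le d$.
Equivalently, it is spanned by $1$ and the type II values with at most $d$ nonzero arguments and
$\sum_j\max(s_j,1)\le w$. According to \cite[Conjecture 1.3]{BachmannKu}, the generating series
of the dimensions of the graded pieces should be
\begin{equation}\label{equ:BK}
\frac{1+x^2\mathsf D^2\,y+\mathsf{DS}\,y^2}
{1-x\mathsf D^2\,y+\mathsf{DM}_2\,y^2-x\mathsf{DS}\,y^3-\mathsf{DS}_2\,y^4+x\mathsf{DS}\,y^5}.
\end{equation}
Here $x$ marks the weight, $y$ marks the depth, $\mathsf D=1/(1-x^2)$, and
$\mathsf S$, $\mathsf S_2$, $\mathsf M_2$ are the generating series over $k>0$ of
$\dim S_k$, $(\dim S_k)^2$, $(\dim M_k)^2$, for the spaces $S_k\subset M_k$ of cusp forms and
modular forms of level one. Putting $y=z(1-x)^2$ and letting $x\to1$, one sees that
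\eqref{equ:BK} predicts
\begin{equation}\label{equ:bd}
\dim\sZ_{w,d}\sim b_d\,\frac{w^{2d}}{(2d)!}\quad(w\to\infty),\qquad\text{where}\quad
\sum_{d\ge0}b_dz^d=\frac{1+z/4}{1-z/4+z^2/288}.
\end{equation}
Thus $b_d$ is the expected proportion of independent bi-brackets of depth $d$.

The evidence for \eqref{equ:BK} in \cite{BachmannKu} is mostly computational.
Independence results in depth one are due to Pupyrev \cite{Pupyrev}. Much has been learned recently about the
structure of these spaces. Hirose, Maesaka and Watanabe \cite{HMW} proved that zero arguments
can be eliminated. Further relations were found by Bachmann, Kanno and Maesaka \cite{BKM}
and by Hirose \cite{Hirose}. Bachmann and Kanno \cite{BachmannKa} proved that multiple Eisenstein
series are graded by weight, and Yu \cite{Yu} studied their modular transformations.
Bachmann and Burmester \cite{BachmannBu} constructed a coaction on the formal algebra defined
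by stuffle and duality, and the related Lie algebras are studied in \cite{BKS}. As far as we know,
the literature contains neither the bound \eqref{equ:bd} from above for general $d$, nor a lower bound of
the right order for any $d\ge2$.

In this paper we prove, for every $d\ge1$, that
\begin{equation}\label{equ:main}
\frac1{6^d-2^d}\le\liminf_{w\to\infty}\frac{\dim\sZ_{w,d}}{w^{2d}/(2d)!}
\le\limsup_{w\to\infty}\frac{\dim\sZ_{w,d}}{w^{2d}/(2d)!}\le b_d.
\end{equation}
This is Theorem~\ref{thm:dimension}. We deduce it from Theorem~\ref{thm:relations}, which
describes the relations in depth $d$ up to a space of lower order. We do not prove the exact formula
\eqref{equ:BK}, and we prove that the limit equals $b_d$ only for $d\le2$.

The proof has two parts. In sections~\ref{sec:modular} and~\ref{sec:relations} we
transform the $q$-MZVs under $\tau\mapsto-1/\tau$. We use a matrix version of the factorization of the
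double sine function into two $q$-products, which goes back to Shintani \cite{Shintani}. The
coefficients of the transformation are controlled by the three-term equation of Lewis and Zagier \cite{LewisZa}. In depth one
they come from the period functions of Eisenstein series studied there and in \cite{BettinCo}.
This reduces everything to a problem about polynomials. In sections~\ref{sec:period} and~\ref{sec:bounds}
we show that the period polynomial relations are asymptotically as independent of one another as possible.
The underlying reason is that three lines in the plane cannot make pairwise angles greater than $60^\circ$.

Throughout we take complex spans. This does not change dimensions, since the series
\eqref{equ:bibracket} have rational coefficients. We write $\ee(z)=e^{2\pi iz}$ and $q=\ee(\tau)$.
Implied constants may depend on $d$.

\section{Generating series and the main theorems}
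Let $x_i=(u_i,v_i)$ and $\cP_d=\CC[u_1,\dots,u_d,v_1,\dots,v_d]=\cP_1^{\otimes d}$. Put $L_0=1$ and
\begin{equation*}
L_d=L_d(u,v;\tau)=\sum_{\substack{m_1>\dots>m_d>0\\ n_1,\dots,n_d>0}}
\ee(\tau\,m\cdot n+m\cdot u+n\cdot v).
\end{equation*}
We regard $L_d$ as a formal power series in $u$ and $v$. Its coefficients of degree $k$ are nonzero multiples of the
bi-brackets of depth $d$ and weight $k+d$. A \emph{functional} of degree $\le k$ is a linear form $\lambda$
on $\cP_d$ that kills the monomials of degree $>k$. It can be applied to power series, and
$\lambda(L_d)$ is the general linear combination of bi-brackets of depth $d$ and weight $\le k+d$. Set
\begin{equation*}
\sZ_w=\bigcup_d\sZ_{w,d},\qquad \sZ^d=\bigcup_w\sZ_{w,d},\qquad \sZ=\bigcup_w\sZ_w,
\qquad \sZ_{-1}=\sZ^{-1}=0 .
\end{equation*}

\begin{defn}
For $\phi\in\cP_1$ and $g\in\cP_{d-1}$ define $\phi\circ g\in\cP_d$ by
\begin{multline*}
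\phi\circ g=g(x_1,\dots,x_{d-1})\,\phi(x_d)
+\sum_{i=1}^{d-1}\Big[\phi(u_i,v_i-v_{i+1})\,g\big(\dots,(u_i+u_{i+1},v_{i+1}),\dots\big)\\
-\phi(u_{i+1},v_{i+1}-v_i)\,g\big(\dots,(u_i+u_{i+1},v_i),\dots\big)\Big],
\end{multline*}
where the displayed argument of $g$ replaces the two entries $x_i,x_{i+1}$ of $(x_1,\dots,x_d)$. Let
\begin{equation*}
W=\{\phi\in\cP_1:\phi(-u,-v)=\phi(u,v)\},\qquad V'=\{\phi\in\cP_1:\phi(v,u)=\phi(u,v)\},
\end{equation*}
and $V=W\cap V'$. Let $\cI_d\subset\cP_d$ be the image of
\begin{equation*}
\sA_d:V^{\otimes(d-1)}\otimes V'\to\cP_d,\qquad
\phi_1\otimes\dots\otimes\phi_d\mapsto\phi_1\circ(\phi_2\circ(\cdots\circ\phi_d)).
\end{equation*}
\end{defn}
The operation $\circ$ is a case of \'Ecalle's pre-Lie product \emph{preari} \cite{Ecalle}.
It also describes the leading term of the formal coaction in \cite{BachmannBu}. A subscript $\le k$
will denote the part of degree at most $k$.

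\begin{thm}\label{thm:relations}
Let $d\ge1$.
\begin{itemize}
\item[\upshape(i)] If $\lambda$ is a functional and $\lambda(L_d)\in\sZ^{d-1}$, then $\lambda(\cI_d)=0$.
\item[\upshape(ii)] Among the functionals of degree $\le w-d$ with $\lambda(\cI_d)=0$, those with
$\lambda(L_d)=0$ form a subspace of codimension $O(w^{2d-1})$.
\end{itemize}
Consequently $\dim\sZ_{w,d}=\dim(\cI_d)_{\le w-d}+O(w^{2d-1})$.
\end{thm}

\begin{thm}\label{thm:dimension}
The inequalities \eqref{equ:main} hold for all $d\ge1$. For $d\le2$ the limit exists and equals $b_d$.
\end{thm}

We shall often use the following operator on power series in $x_1,\dots,x_d$:
\begin{equation*}
(J_\tau g)(u,v)=\tau^{-d}\,\ee(-u\cdot v/\tau)\,g(u/\tau,v/\tau).
\end{equation*}
From the definition, $(u\cdot v)(\phi\circ g)=(uv\phi)\circ g+\phi\circ((u\cdot v)g)$.
So the graded space $\cI_d$ is stable under multiplication by $u\cdot v$. Hence, for $\tau\neq0$,
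\begin{equation}\label{equ:Jstable}
\text{a functional $\lambda$ kills $\cI_d$ if and only if $\lambda J_\tau$ does.}
\end{equation}

\section{Modular transformation of {\lowercase{$q$}}-MZVs}\label{sec:modular}
For $\Re\tau>0$ put $\|\tau\|=(1+|\tau|^2)/\Re\tau$. This quantity bounds $|\tau|^{\pm1}$ and
$1/\Re(\tau^{\pm1})$. Let $\cO$ be the ring of holomorphic functions on $\Re\tau>0$ that are
$O(\|\tau\|^N)$ for some $N$. It contains $\cL=\CC[\tau,\tau^{-1}]$ and is stable under the
substitutions $\tau+1$, $1/\tau$ and $\tau/(\tau+1)$.

\begin{lem}\label{lem:unique}
Let $f_i$ be finitely many linearly independent holomorphic functions of period $1$ on the upper half-plane, and let
$c_i\in\cO$. If $\sum c_i(\tau)f_i(-1/\tau)=0$ in the first quadrant, then all $c_i$ vanish.
\end{lem}
\begin{proof}
Fix $\sigma_0$ in the fourth quadrant. The function $\sum c_i(1/\sigma)f_i(-\sigma_0)$ of $\sigma$ has
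polynomial growth in $\Re\sigma\ge\Re\sigma_0$ and vanishes at $\sigma_0+n$ for all integers $n\ge0$.
By Carlson's theorem it vanishes identically. Now let $\sigma_0$ vary.
\end{proof}

So for $f\in\sZ$ there is at most one element $\Theta f=\sum c_i\otimes f_i$ of $\cO\otimes\sZ$ such that
$f(\tau)=\sum c_i(\tau)f_i(-1/\tau)$ in the first quadrant. We apply $\Theta$ to power series coefficientwise.
In expressions such as $J_\tau L_d$ below, $\tau$ is the variable of the factor $\cO$.

\begin{thm}\label{thm:Theta}
The element $\Theta f$ exists for all $f\in\sZ$, and
\begin{equation}\label{equ:weight}
\Theta f\equiv\tau^{-w}\otimes f\pmod{\cO\otimes\sZ_{w-1}}\qquad\text{for } f\in\sZ_w .
\end{equation}
There is a series $\psi\in\cO[\![u,v]\!]$ such that $\Theta L_1=J_\tau L_1+\psi$ and, for all $d\ge1$,
\begin{equation}\label{equ:depth}
\Theta L_d\equiv J_\tau L_d+\psi\circ J_\tau L_{d-1}
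\pmod{\cL\otimes\sZ^{d-1}+\cO\otimes\sZ^{d-2}}.
\end{equation}
\end{thm}
\begin{proof}
All matrices below have rows and columns indexed by $0,\dots,d$. Their entries are formal power series
in $u,v$, and analytic statements refer to each coefficient separately. Let $E_{ij}$ be the matrix units and put
\begin{equation*}
\varphi(z)=\frac{\ee(z)}{1-\ee(z)},\qquad a_i(z)=\ee(u_iz/\tau)\varphi(z+v_i),\qquad
A(z)=1+\sum_{i=1}^da_i(z)E_{i-1,i}.
\end{equation*}
The poles of $A$ are at the integers. Let $\kappa$ be the conjugation by a diagonal matrix that multiplies
the $(i,j)$ entry by $\ee((u_{i+1}+\dots+u_j)/\tau)$ for $i<j$. Then $A(z+1)=\kappa A(z)$.

\emph{Step 1.} Let $\rho=\Re\tau>0$ and let $\Sigma$ be the strip $-\rho<\Re z<1$. We construct
an upper unitriangular matrix $S(z)$, holomorphic in $\tau$ and $z\in\Sigma$, such that
\begin{equation}\label{equ:S}
S(z-\tau)=S(z)A(z)\qquad(0<\Re z<1),
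\end{equation}
and such that each coefficient of $S-1$ is
\begin{equation}\label{equ:tame}
O\Big(\big(\|\tau\|(1+|z|)/\eta\big)^N\min\big(1,e^{-c\Im z/\|\tau\|}\big)\Big),
\qquad \eta=\min(1,\operatorname{dist}(z,\partial\Sigma)),
\end{equation}
for some $N,c>0$. By induction on $j-i$, define
\begin{equation}\label{equ:integral}
S_{ij}(z)=\frac1\tau\int_{\xi-i\infty}^{\xi+i\infty}\frac{S_{i,j-1}(t)\,a_j(t)}{1-\ee((t-z)/\tau)}\,dt,
\qquad \max(0,\Re z)<\xi<\min(1,\Re z+\rho).
\end{equation}
The allowed interval has length $\min(\eta,\rho)$. For the estimate take $\xi$ to be its midpoint.
Up to powers of $\|\tau\|(1+|t|)/\eta$, the numerator is then bounded by $\min(1,e^{-2\pi\Im t})$,
and the reciprocal of the denominator by $\min(1,e^{2\pi\Re(1/\tau)\Im(t-z)})$. Integrating the product gives
\eqref{equ:tame}. By Cauchy's theorem the integral does not depend on $\xi$ in the allowed interval.
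The values $S_{ij}(z)$ and $S_{ij}(z-\tau)$ are given by the same integrand, on lines just to the right and
just to the left of $z$. The residue at $t=z$ gives \eqref{equ:S}. This equation continues $S$
meromorphically to $z\in\CC$.

\emph{Step 2.} Put $C(z)=S(z)\cdot\kappa^{-1}\big(S(z+1)^{-1}\big)$. By \eqref{equ:S} it has period $\tau$, and
\begin{equation*}
C(z)=S(z)A(z)T(z),\qquad\text{where}\quad T(z)=\kappa^{-1}\big(S(z+1-\tau)^{-1}\big).
\end{equation*}
Use the first expression for $-\rho<\Re z<0$ and the second for $|\Re z|<\min(1,\rho)$.
They show that in a vertical period strip $C$ has a pole only at $z=0$, grows at most
polynomially, and tends to $1$ as $\Im z\to+\infty$. A $\tau$-periodic function with these
properties is determined by its principal part. Comparing principal parts, we obtain
\begin{equation*}
C(z)=1+\sum_{p=1}^d\beta_p\,\varphi\Big(\frac{z+v_p}\tau\Big),\qquad
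\beta_p=\tau^{-1}\ee(-u_pv_p/\tau)\,S(-v_p)E_{p-1,p}T(-v_p).
\end{equation*}
By \eqref{equ:tame} and Cauchy's estimates, $S(0)$ and the $\beta_p$ have coefficients in $\cO$.

\emph{Step 3.} Now let $\tau$ be in the first quadrant and put $F(z)=\cdots A(z+2\tau)A(z+\tau)$.
Then $F(0)_{0d}=L_d$, $F(z-\tau)=F(z)A(z)$ and $F(z+1)=\kappa F(z)$. So $\tilde F=FS^{-1}$ has
period $\tau$ and satisfies $\tilde F(z+1)=\kappa\big(\tilde F(z)C(z)\big)$. Hence
\begin{equation*}
\tilde F(0)=\kappa^n\tilde F(-n)\cdot\kappa^nC(-n)\cdots\kappa C(-1).
\end{equation*}
Choose the integer $m$ with $\frac12-\rho<m\rho-n\le\frac12$. Then $\tilde F(-n)=\tilde F(m\tau-n)$
tends to $1$ exponentially as $n\to\infty$, while $\kappa^n$ only introduces polynomials in $n$.
Letting $n\to\infty$ and taking the $(0,d)$ entry of $F(0)=\tilde F(0)S(0)$, we get
\begin{equation}\label{equ:transform}
L_d(u,v;\tau)=\sum_{j=0}^d\ \sum_{0=r_0<p_1\le r_1<\dots<p_j\le r_j\le d}
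S_{r_j,d}(0)\prod_{s=1}^j(\beta_{p_s})_{r_{s-1},r_s}\cdot
L_j\Big(\frac{u'}\tau,\frac{v'}\tau;-\frac1\tau\Big),
\end{equation}
where $u'_s=u_{r_{s-1}+1}+\dots+u_{r_s}$ and $v'_s=v_{p_s}$. Thus $\Theta$ exists. The term $j=d$
gives $J_\tau L_d$. In degree $k$ the other terms involve only weights $\le k+d-1$. This proves \eqref{equ:weight}.

\emph{Step 4.} For $d=1$ we get $\psi=S_{01}(0)$. Shifting $t$ in \eqref{equ:integral} shows that
$S_{i-1,i}(z)=\ee(u_iz/\tau)\psi(u_i,v_i+z)$ as a Taylor series in $z$. Moreover
\begin{equation*}
S_{i-1,i}(z)+T_{i-1,i}(z)=\tau^{-1}\ee(-u_iv_i/\tau)\varphi\big((z+v_i)/\tau\big)-a_i(z)
\end{equation*}
is a power series in $z,u_i,v_i$ with coefficients in $\cL$. Therefore
\begin{align*}
(\beta_{i+1})_{i-1,i+1}&=\tau^{-1}\ee\big(-(u_i+u_{i+1})v_{i+1}/\tau\big)\,\psi(u_i,v_i-v_{i+1}),\\
(\beta_i)_{i-1,i+1}&\equiv-\tau^{-1}\ee\big(-(u_i+u_{i+1})v_i/\tau\big)\,\psi(u_{i+1},v_{i+1}-v_i)
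\pmod{\cL[\![u,v]\!]}.
\end{align*}
Together with $S_{d-1,d}(0)=\psi(x_d)$, this shows that the terms $j=d-1$ of \eqref{equ:transform} add up to
$\psi\circ J_\tau L_{d-1}$ modulo $\cL\otimes\sZ^{d-1}$.
\end{proof}

\begin{lem}\label{lem:psi}
We have $\psi\equiv\sum_\alpha\psi_\alpha(\tau)\phi_\alpha(u,v)$ modulo $\cL[\![u,v]\!]$, where
$(\phi_\alpha)$ is a homogeneous basis of $V$ and the functions $1,\psi_\alpha$ are linearly independent over $\cL$.
\end{lem}
\begin{proof}
The coefficient of $u^av^b$ in $L_1$ is a nonzero multiple of $g_{a,b}=\sum m^an^bq^{mn}$.
Let $\psi_{a,b}$ be the coefficient of $u^av^b$ in $\psi$. The formula
\begin{equation}\label{equ:psi}
\psi=L_1(u,v;\tau)-\tau^{-1}\ee(-uv/\tau)L_1(u/\tau,v/\tau;-1/\tau)
\end{equation}
shows that $\psi_{a,b}=\psi_{b,a}$, and continues $\psi_{a,b}$ to the upper half-plane.
If $a+b$ is odd, then $g_{a,b}$ is a quasimodular form plus a constant. So $\psi_{a,b}\in\cL$ by
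Lemma~\ref{lem:unique}. It remains to prove the independence of $1$ and the $\psi_{a,b}$ with $a\ge b$
and $a+b$ even.

Let $\xi$ be a rational number with denominator $c>0$, and let $y\to0$ with $|\arg y|\le\pi/4$. Sum over
$m$ first in $g_{a,b}(\xi+iy)$. The terms with $c\nmid n$ contribute $O(|y|^{-b-1})$. The others give
\begin{equation*}
g_{a,b}(\xi+iy)\sim\frac{a!\,\gamma}{c^{a-b+1}(2\pi y)^{a+1}},\qquad
\gamma=\begin{cases}\zeta(a-b+1)&\text{if }a>b,\\ \log(1/|y|)&\text{if }a=b.\end{cases}
\end{equation*}
Take $\xi=-h/c<0$ and $\tau=\xi+iy$. Then $-1/\tau=c/h+iy'$ with $y'\sim y/\xi^2$. Since $a-b+1$ is odd,
$\tau^{-a-b-1}g_{a,b}(-1/\tau)\sim-g_{a,b}(\tau)$. The factor $\ee(-uv/\tau)$ in \eqref{equ:psi} only adds terms of
smaller order. So $\psi_{a,b}(\xi+iy)\sim C_{a,b}\,\gamma\,c^{b-a-1}y^{-a-1}$, with $C_{a,b}\ne0$ independent of $\xi$.

Suppose that $\sum r_{a,b}\psi_{a,b}\in\cL$ with $r_{a,b}\in\cL$ not all zero, and take the largest $a$ that occurs.
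The logarithmic term shows that $r_{a,a}$ vanishes at all negative rationals, so $r_{a,a}=0$. Then
$\sum_{b<a}C_{a,b}\zeta(a-b+1)\,r_{a,b}(\xi)\,c^{b-a-1}=0$ for all $\xi=-h/c$. For fixed $c$ this holds at infinitely many
$\xi$, hence identically. Varying $c$ gives $r_{a,b}=0$ for all $b$, a contradiction.
\end{proof}

\section{Linear relations in fixed depth}\label{sec:relations}
Let $f\in\lambda(L_d)+\sZ^{d-1}$. By \eqref{equ:depth} and Lemma~\ref{lem:psi},
\begin{equation}\label{equ:key}
\Theta f\equiv\lambda(J_\tau L_d)+\sum_\alpha\psi_\alpha\,\lambda(\phi_\alpha\circ J_\tau L_{d-1})
\pmod{\cL\otimes\sZ^{d-1}+\cO\otimes\sZ^{d-2}}.
\end{equation}
The sum is finite, and each of the expressions $\lambda(\cdots)$ lies in $\cL\otimes\sZ$.

\begin{proof}[Proof of Theorem~\ref{thm:relations}\,{\upshape(i)}]
Let $d=1$. Write $\lambda(L_1)=\sum P(m,n)q^{mn}$ and $P^+(m,n)=P(m,n)+P(n,m)$. If the series is constant,
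its coefficients at primes show that $P^+(1,n)$ vanishes identically. Its coefficients at products of two
distinct primes then show that $P^+=0$. This means that $\lambda(V')=0$.

Let $d\ge2$. Apply \eqref{equ:key} to $f=0$ and reduce modulo $\cO\otimes\sZ^{d-2}$. The independence
of $1,\psi_\alpha$ gives $\lambda(\phi_\alpha\circ J_\tau L_{d-1})\in\cL\otimes\sZ^{d-2}$ for every $\alpha$.
Put $\tau=1$ in the factor $\cL$. By induction and \eqref{equ:Jstable}, the functional
$g\mapsto\lambda(\phi_\alpha\circ g)$ kills $\cI_{d-1}$. So $\lambda$ kills $\cI_d$.
\end{proof}

For the converse we need a bound on the number of solutions of the three-term equation
\begin{equation}\label{equ:three}
p(\tau)=p(\tau+1)+(\tau+1)^{-k}\,p\Big(\frac\tau{\tau+1}\Big).
\end{equation}
The following proof uses arguments familiar from \cite{LewisZa,Mayer}.

\begin{lem}\label{lem:three}
For integers $k\ge1$, the space of solutions of \eqref{equ:three} in $\cO$ has dimension bounded
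independently of $k$. The solutions in $\cL$ are spanned by $1-\tau^{-k}$ and, if $k=2$, by $\tau^{-1}$ in addition.
\end{lem}
\begin{proof}
If $p$ is a solution, so is $p^*(\tau)=\tau^{-k}p(1/\tau)$. Suppose that $p(1)=0$. Then
\begin{equation*}
P(\tau)=\sum_{n\ge1}(\tau+n)^{-k}\,p\Big(1-\frac1{\tau+n}\Big)
\end{equation*}
converges and is $O((\Re\tau)^{-k})$ for $\Re\tau\ge1$. The difference $p-P$ has period $1$ and
polynomial growth, so it is constant. After imposing three linear conditions, we may therefore assume
that $p(1)=0$, that $p=P$, and that the same holds for $p^*$.

Let $k\ge2$. Then $h(x)=xp(x)$ tends to $0$ at both ends of $(0,\infty)$, and
\begin{equation*}
h(x)=\frac x{x+1}\,h(x+1)+(x+1)^{1-k}\,h\Big(\frac x{x+1}\Big).
\end{equation*}
The two coefficients are positive and their sum is at most $1$. If $h\neq0$, we get a contradiction at
the largest point where $|h|$ is maximal. So the dimension is at most $3$.

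Let $k=1$. The equation $p=P$ can be written as
\begin{equation*}
p(1+z)=\sum_{n\ge1}\frac1{z+n}\,p^*\Big(1+\frac1{z+n}\Big),
\end{equation*}
and the same holds with $p$ and $p^*$ exchanged. If $|z-1|\le\frac32$, then $|\frac1{z+n}-1|\le1$. Since $p(1)=p^*(1)=0$,
the maximum of $|p(1+z)|+|p^*(1+z)|$ on $|z-1|\le\frac32$ is at most an absolute constant times its maximum
on $|z-1|\le\frac54$. By Montel's theorem these solutions form a locally compact normed space, which has finite dimension.

Finally let $p\in\cL$. Since $p(\tau)-p(\tau+1)=O(\tau^{-k})$ at infinity, $p$ involves $\tau^{-j}$ only if
$j=0$ or $j\ge k-1$. The same statement for $p^*$ gives $j=k$ or $j\le1$. The claim follows by substituting the remaining
terms in \eqref{equ:three}.
\end{proof}

Put $\sN^0=0$ and $\sN^d=\sZ^{d-1}+\{\lambda(L_d):\lambda(\cI_d)=0\}$ for $d\ge1$. Since $L_1$ is symmetric,
$\sN^1=\CC$. The next result implies Theorem~\ref{thm:relations}\,(ii). Together with part (i), it also gives the dimension formula in
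that theorem.

\begin{prop}\label{prop:N}
The space $\sN^d_w=\sN^d\cap\sZ_w$ has dimension $O(w^{2d-1})$.
\end{prop}
\begin{proof}
Fix $w\ge1$. Evaluating the factor $\cO$ at $\tau$ gives an operator $\Theta(\tau)$ on $\sZ_w$.
We can pass from $\tau$ to $-1/\tau$ through
\begin{equation*}
\tau+1,\qquad -\frac1{\tau+1},\qquad \frac\tau{\tau+1},\qquad -1-\frac1\tau .
\end{equation*}
Since the elements of $\sZ$ have period $1$, Lemma~\ref{lem:unique} gives
\begin{equation}\label{equ:cocycle}
\Theta(\tau)=\Theta\Big(\frac\tau{\tau+1}\Big)\,\Theta(\tau+1).
\end{equation}
By \eqref{equ:key} and \eqref{equ:Jstable} we have $\Theta\sN^j\subset\cL\otimes\sN^j+\cO\otimes\sN^{j-1}$. So
$\Theta(\tau)$ preserves each $\sN^j_w$, and its matrix on $\sN^j_w/\sN^{j-1}_w$ has entries in $\cL$.

By \eqref{equ:weight}, $\Theta(\tau)$ acts on $\sZ_k/\sZ_{k-1}$ as $\tau^{-k}$. Let $\G\subset\GL(\sZ_w)$ be the
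smallest algebraic group containing all $\Theta(\tau)$. It is an extension of $\G_m$ by a unipotent group
$\exp\fu$, and such an extension splits. Choose a splitting $\ell:\G_m\to\G$ for which $\ell(\tau)$ acts on
$\sZ_k/\sZ_{k-1}$ as $\tau^{-k}$. It defines gradings of $\sZ_w$ and of $\fu=\bigoplus_{k=1}^w\fu_k$, where
$\fu_k$ lowers the weight by $k$. Write $\Theta(\tau)=\ell(\tau)\exp X(\tau)$ with $X\in\cO\otimes\fu$.

Let $\chi\neq0$ be a linear form on $\fu/[\fu,\fu]$ supported in weight $k$. By \eqref{equ:cocycle}, the function
$p_\chi=\chi(X)$ satisfies \eqref{equ:three}. It is not a multiple $c(\tau^{-k}-1)$, with $c$ zero or not.
Otherwise, choosing $Y\in\fu_k$ with $\chi(Y)=c$, all $\Theta(\tau)$ would lie in the proper closed subgroup
$e^Y\ell(\G_m)e^{-Y}\cdot\exp(\ker\chi)$. In particular $\chi\mapsto p_\chi$ is injective. By Lemma~\ref{lem:three},
the nilpotent Lie algebra $\fu$ is generated by $O(w)$ elements.

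Let $\fh\subset\fu$ be the graded ideal of elements that map $\sN^j_w$ into $\sN^{j-1}_w$ for all $j\geq1$. If $\chi$ kills $\fh$,
then $p_\chi\in\cL$. By Lemma~\ref{lem:three} again, $\fu/\fh$ has at most one generator. So $\fu=\CC\delta+\fh$ for some
$\delta\in\fu$, possibly zero. We can choose the other generators of $\fu$ inside $\fh$. Their images under $(\operatorname{ad}\delta)^i$,
$0\le i<w$, generate $\fh$. Thus $\fh$ is generated by $O(w^2)$ elements.

An element $f$ of weight $k$ that is killed by $\fu$ satisfies $f(\tau)=\tau^{-k}f(-1/\tau)$, so it lies in $M_k$.
Hence the common kernel of $\fu$ has dimension $O(w^2)$. The operator $\delta$ preserves the common kernel
of $\fh$, and $\delta^{w+1}=0$. So that kernel has dimension $O(w^3)$. Applying the generators of $\fh$ to $\sN^d_w$ gives
\begin{equation*}
\dim\sN^d_w\le O(w^3)+O(w^2)\dim\sN^{d-1}_w .
\end{equation*}
Since $\dim\sN^1_w=1$, the proposition follows.
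\end{proof}

\section{Period polynomial relations}\label{sec:period}
It remains to estimate $\cI_d$. For a graded subquotient $X$ of $\cP_d$, we call the limit of
$\dim X_{\le w}/\dim(\cP_d)_{\le w}$ the \emph{density} of $X$, and we define upper and lower densities in the same way.
Densities multiply under tensor products. The spaces $W$ and $V'$ have density $\frac12$, and $V$ has density $\frac14$.

Let $\Gamma=\GL_d(\Z)$ act on $\Z^{2d}$ by $g(u,v)=({}^tg^{-1}u,gv)$, and on functions by $(F|g)(x)=F(gx)$. In $\GL_2(\Z)$ put
\begin{equation*}
\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
U=\begin{pmatrix}0&-1\\1&-1\end{pmatrix},\quad
\omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\epsilon=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation*}
Then $U^3=1$ and $\sigma U\sigma=U^2$. Define
\begin{equation*}
R_W=\{F\in W\otimes W:\ F|(1+\sigma)=F|(1+U+U^2)=0\},\qquad R_V=R_W\cap(V\otimes V).
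\end{equation*}

\begin{lem}\label{lem:action}
We have $\ker\sA_2=R_V$. The operators $g\mapsto\phi\circ g$ with $\phi\in V$ make $\bigoplus_d\cP_d$
a module over the quotient $\cC=T(V)/(R_V)$ of the tensor algebra.
\end{lem}
\begin{proof}
From the definition, $(\sA_2F)|(1+\sigma)=F|(1+\sigma)$. So an element of $\ker\sA_2$ is antisymmetric, and
hence lies in $V\otimes V$. For antisymmetric $F\in V\otimes V$ the definition reads $\sA_2F=-F|(1+U+U^2)$.

Identify $\bigoplus\cP_d$ with $T(\cP_1)$. For $c\in\cP_r$ let $D_c$ be the derivation given on $g\in\cP_1$ by
\begin{equation*}
(D_cg)(x_0,\dots,x_r)=c\big((u_i,v_i-v_r)_{0\le i<r}\big)\,g\big(\textstyle\sum u_i,v_r\big)
-c\big((u_i,v_i-v_0)_{0<i\le r}\big)\,g\big(\textstyle\sum u_i,v_0\big).
\end{equation*}
Then $\phi\circ g=D_\phi g+g\otimes\phi$. Put $c=\phi\circ\phi'-\phi'\circ\phi$. Expanding on $g\in\cP_1$ gives the
standard identity $[D_\phi,D_{\phi'}]=D_c$ of \cite{Ecalle}. Therefore
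\begin{equation*}
\phi\circ(\phi'\circ g)-\phi'\circ(\phi\circ g)=D_cg+g\otimes c\qquad\text{for all } g.
\end{equation*}
So an antisymmetric tensor $F$ acts through $\sA_2F$, and $R_V$ acts as zero.
\end{proof}

\begin{lem}\label{lem:density}
The spaces $R_W$ and $R_V$ have densities $1/24$ and $1/288$.
\end{lem}
\begin{proof}
Identify $(u,v)$ with $X=\big(\begin{smallmatrix}v_1&-u_2\\v_2&u_1\end{smallmatrix}\big)$.
Then $\SL_2(\Z)$ acts by left multiplication, and the sign changes of $x_1$ and $x_2$ are $X\mapsto\mp\epsilon X\epsilon$.
Up to these sign changes, $\sigma$ is $X\mapsto\omega X$, the exchange $u_2\leftrightarrow v_2$ is $X\mapsto{}^tX$, and
the exchange $u_1\leftrightarrow v_1$ is $X\mapsto\omega\,{}^tX\omega^{-1}$.

Let $H_n$ be the space of binary forms of degree $n$. We have $\cP_2=\bigoplus_{j,n}(\det X)^j\,H_n\otimes H_n$, where
left multiplication acts on the first factor and transposition exchanges the factors. For even $n$, let
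\begin{equation*}
\Pi_n=\{p\in H_n:\ p|(1+\omega)=p|(1+U+U^2)=0\}=\Pi_n^+\oplus\Pi_n^-
\end{equation*}
be the space of period polynomials, split into eigenspaces of $\epsilon$. By the Eichler--Shimura theorem
(see \cite{KohnenZa}), $\dim\Pi_n^+=\dim M_{n+2}$ and $\dim\Pi_n^-=\dim S_{n+2}$. The $(j,n)$ components of $R_W$ and $R_V$
vanish for odd $n$. For even $n$ they are
\begin{equation*}
(\Pi_n^+\otimes H_n^+)\oplus(\Pi_n^-\otimes H_n^-)\qquad\text{and}\qquad\Sym^2\Pi_n^+\oplus\Sym^2\Pi_n^- .
\end{equation*}
Their dimensions are $n^2/12+O(n)$ and $(\dim M_{n+2})^2=n^2/144+O(n)$. Now compare with $\dim H_n\otimes H_n=(n+1)^2$.
\end{proof}

In particular $\cI_1$ has density $\frac12=b_1$, and $\cI_2$ has density $\frac18-\frac1{288}=b_2$.

To treat higher depth we shall change the module on which $\Gamma$ acts. Let $\Gamma'$ be a subgroup of $\GL_n(\Z)$, and let $M$ be
a matrix over $\Z[\Gamma']$. For a finite dimensional right module $E$, it defines a map $E^a\to E^b$, and we put
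$\nu(E)=\dim\ker M/\dim E$. Let $G_p$ be the image of $\Gamma'$ modulo a prime $p$. For a field $K$, write $K[G_p]$ for the
$K$-valued functions on $G_p$, and write $\Lambda_k=\Z[t_1,\dots,t_n]_{\le k}$. The use of integrality in part (ii) below is modeled on the
approximation arguments for $L^2$-Betti numbers \cite{Luck}.

\begin{lem}\label{lem:transfer}\
\begin{itemize}
\item[\upshape(i)] For every $p$, we have $\limsup_{k\to\infty}\nu(\CC\otimes\Lambda_k)\le\nu(\F_p[G_p])$.
\item[\upshape(ii)] For fixed $k$ and $p\to\infty$, we have $\nu(\F_p[G_p])\le\nu(\CC[G_p]\otimes\Lambda_k)+O(1/\log p)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Reduction modulo $p$ cannot decrease the dimension of the kernel. By the normal basis theorem there is a polynomial
$\theta\in\F_p[t]$ whose $G_p$-translates form a basis of $\F_p(t)$ over its field of invariants. The ring $\F_p[t]$ is
a finite graded module of rank $|G_p|$ over its invariants. So the invariants of degree $\le k-\deg\theta$ form a space of
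dimension $\sim\operatorname{rank}\Lambda_k/|G_p|$. Their products with the translates of $\theta$ span a free submodule of
$\F_p\otimes\Lambda_k$ of codimension $o(\operatorname{rank}\Lambda_k)$.

(ii) Regard elements of $\F_p[G_p]\otimes\Lambda_k$ as functions $F(h,t)$, with $(F|g)(h,t)=F(gh,gt)$.
The substitution $F(h,t)\mapsto F(h,ht)$ shows that this module is free, so its value of $\nu$ is $\nu(\F_p[G_p])$.
On $\CC[G_p]\otimes\Lambda_k$ the operator $M$ is given by an integer matrix whose columns have length at most a
constant $C$ independent of $p$. Let $r$ be its rank and $r_p$ its rank modulo $p$. A nonzero $r\times r$ minor is divisible by
$p^{r-r_p}$, and its absolute value is at most $C^r$. So $r-r_p\le r\log C/\log p$.
\end{proof}

Let $\sigma_i,U_i\in\Gamma$ act as $\sigma,U$ on the coordinates $i,i+1$, and let $D\subset\Gamma$ be the group of diagonal sign matrices.
For a right $\Gamma$-module $E$, put
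\begin{align*}
R_i(E)&=\{F\in E^D:\ F|(1+\sigma_i)=F|(1+U_i+U_i^2)=0\},\\
\Syz(E)&=\Big\{(F_1,\dots,F_{d-1}):\ F_i\in R_i(E),\ \sum F_i=0\Big\}.
\end{align*}
Define $\alpha_d$ by $\sum\alpha_dz^d=(1-z/2+z^2/24)^{-1}$.

\begin{prop}\label{prop:angle}
Let $p$ be odd and $E=\CC[G_p]\otimes\CC[v_1,\dots,v_d]_{\le k}$. As $k\to\infty$, uniformly in $p$,
\begin{equation*}
\frac{\dim R_i(E)}{\dim E}=\frac{2^{-d}}6+o(1),\qquad
\frac{\dim\big(E^D/\sum_iR_i(E)\big)}{\dim E}\le\alpha_d+o(1).
\end{equation*}
\end{prop}
\begin{proof}
Regard $E$ as a subspace of $L^2(G_p\times\T^d)$, where $\T^d$ is the torus $|v_i|=1$ with its probability measure.
Signed permutation matrices act unitarily. Let $\tr=\Tr/\dim E$, and let $\|\cdot\|_2$ be the corresponding Hilbert--Schmidt norm.
For a bounded function $f$ on $\T^d$, let $T_f$ be multiplication by $f$ followed by orthogonal projection to $E$. Then
\begin{equation}\label{equ:szego}
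\tr T_f=\int f,\qquad \|T_fT_{f'}-T_{ff'}\|_2\to0,\qquad \tr(gT_f)=0
\end{equation}
for every signed permutation $g\ne1$. The second statement follows from Parseval's formula, because a fixed translation moves
only a proportion $O(1/k)$ of the exponents out of the simplex. The third holds because $g$ has no fixed point on $G_p$.

Call two points $a,b$ of the unit circle \emph{wide apart} if $|a+b|>1$ and $|a-b|>1$. This means that the lines through $0,a$ and $0,b$ make an angle
greater than $60^\circ$. A random pair is wide apart with probability $\frac13$, and no three points are pairwise wide apart.
Let $\chi_i$ be the indicator function of the set where $v_i,v_{i+1}$ are wide apart. Let $e$ and $P_i$ be the orthogonal projections
onto $E^D$ and $R_i(E)$, and put $Q_i=\frac12e(1-\sigma_i)T_{\chi_i}$. We first show that $\|P_i-Q_i\|_2\to0$.

The module $E$ is free over every finite subgroup of $\Gamma$. So the elements of $E^D$ that are anti-invariant under $\sigma_i$ have
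relative dimension $2^{-d}/2$. The operator $1+U_i+U_i^2$ maps them into an eigenspace for a character of a group of order $3\cdot2^d$.
This group is generated by $U_i$, $\sigma_i$ and the elements of $D$ with equal entries in places $i,i+1$. Hence
\begin{equation}\label{equ:lowerR}
\tr P_i\ge2^{-d}\big(\tfrac12-\tfrac13\big)=2^{-d}/6=\tr Q_i.
\end{equation}

Next let $F\in R_i(E)$ involve only monomials in which $v_i$ and $v_{i+1}$ both have exponent at least $\sqrt k$. Such $F$ form a subspace
of codimension $O(k^{-1/2})\dim E$ in $R_i(E)$. Write $|F(v)|$ for the norm of $F(\cdot,v)$ in $L^2(G_p)$. The three-term relation gives
$|F(v)|\le|F(U_iv)|+|F(U_i^2v)|$. Suppose that $v\in\T^d$ and $|v_i-v_{i+1}|\le r<1$. Then $U_iv$ and $U_i^2v$ lie in the closed unit polydisc,
and each has a coordinate in place $i$ or $i+1$ of modulus at most $r$. By the Cauchy--Schwarz inequality,
\begin{equation*}
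|F(v)|\le2\,r^{\sqrt k}(k+1)^{d/2}\|F\|=o(\|F\|).
\end{equation*}
By $D$-invariance the same holds if $|v_i+v_{i+1}|\le r$. The rest of the set $\chi_i=0$ has measure $O(1-r)$. Letting $k\to\infty$ and then $r\to1$,
we get $\tr(P_iT_{1-\chi_i})\to0$, that is, $\tr(P_iQ_i)=\tr P_i+o(1)$. Hence
\begin{equation*}
\|P_i-Q_i\|_2^2=\tr Q_i-\tr P_i+o(1).
\end{equation*}
By \eqref{equ:lowerR} both sides tend to $0$. This also proves the first assertion.

For every $n\ge1$, the relative dimension of $E^D/\sum R_i(E)$ is at most
\begin{equation*}
\tr\Big(e\big(1-\tfrac1d\textstyle\sum P_i\big)^n\Big)=\tr\Big(e\big(1-\tfrac1d\textstyle\sum Q_i\big)^n\Big)+o(1).
\end{equation*}
Consider the vector space whose basis is the set of the $d!$ orderings of $v_1,\dots,v_d$. Let $q_i(v)$ send an ordering to half the difference
between it and the ordering with places $i,i+1$ exchanged if the points in these places are wide apart, and to $0$ otherwise.
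Expanding the power and using \eqref{equ:szego}, we see that the last trace tends to
\begin{equation*}
\frac{2^{-d}}{d!}\int_{\T^d}\Tr\big(1-\tfrac1d\textstyle\sum q_i(v)\big)^n\,dv .
\end{equation*}
The $q_i(v)$ are orthogonal projections. So as $n\to\infty$ the integrand decreases to the dimension of their common kernel.
This is the number $c(Y)$ of classes of orderings of $Y=\{v_1,\dots,v_d\}$ under exchanges of adjacent points that are wide apart.

We count these classes as in Cartier and Foata \cite{CartierFo}. The points that can come first in a given class are pairwise wide
apart, so there are one or two of them. The classes in which $a$ can come first correspond to the classes for $Y\setminus\{a\}$, and similarly
for a pair that is wide apart. Thus
\begin{equation*}
c(Y)=\sum_{a\in Y}c(Y\setminus\{a\})-\sum_{\{a,b\}\text{ wide apart}}c(Y\setminus\{a,b\}).
\end{equation*}
The averages $c_d=\frac1{d!}\int c(Y)\,dv$ therefore satisfy $c_0=c_1=1$ and $c_d=c_{d-1}-c_{d-2}/6$. So $2^{-d}c_d=\alpha_d$.
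\end{proof}

\begin{cor}\label{cor:quadratic}
The part $\cC_d$ of $\cC$ of tensor degree $d$ has density $a_d$, where $\sum a_dz^d=(1-z/4+z^2/288)^{-1}$.
\end{cor}
\begin{proof}
The space $\Syz(E)$ is the kernel of a fixed matrix over $\Z[\Gamma]$, and
\begin{equation}\label{equ:syz}
\dim\Syz(E)=\sum_i\dim R_i(E)-\dim E^D+\dim\Big(E^D\Big/\sum_iR_i(E)\Big).
\end{equation}
Apply Proposition~\ref{prop:angle} with $k$ large, then Lemma~\ref{lem:transfer}\,(ii) with $p$ large. Then apply
Lemma~\ref{lem:transfer}\,(i) to the action of $\Gamma$ on $\Z^{2d}$, which gives the same group $G_p$. We obtain
\begin{equation*}
\limsup_{w\to\infty}\nu\big((\cP_d)_{\le w}\big)\le(d-1)2^{-d}/6-2^{-d}+\alpha_d .
\end{equation*}
Now $\cP_d^D=W^{\otimes d}$ has density $2^{-d}$, and $R_i(\cP_d)$ has density $2^{-d}/6$ by Lemma~\ref{lem:density}.
Put $\cA=T(W)/(R_W)$. By \eqref{equ:syz}, $\cA_d$ has upper density at most $\alpha_d$.

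We pass from $\cA$ to $\cC$ by the standard inequalities for Hilbert series (see \cite{Anick}). Put $\cB=T(W)/(R_V)$. We claim that
$\cA_d$ and $\cB_d$ have densities, given by the coefficients of
\begin{equation*}
A(z)=(1-z/2+z^2/24)^{-1},\qquad B(z)=(1-z/2+z^2/288)^{-1}.
\end{equation*}
Use induction on $d$. The exact sequence $R_W\otimes\cA_{d-2}\to W\otimes\cA_{d-1}\to\cA_d\to0$ and its analog for $\cB$ give the lower bounds.
For the upper bound on $\cB_d$, choose a graded complement $R'$ of $R_V$ in $R_W$, and a bigraded linear section $\tilde\cA\subset\cB$ of $\cB\to\cA$.
The kernel $I=\cB R'\cB$ satisfies $I=\tilde\cA R'\cB+IR'\cB$, so $I=\tilde\cA R'\cB$ by induction on the degree. Thus $\cB=\tilde\cA+\tilde\cA R'\cB$.
Since $B=A+A\,(\frac1{24}-\frac1{288})z^2B$, the claim follows.

Finally let $V^-$ be a graded complement of $V$ in $W$. Then $\cB$ is the free product of $\cC$ and $T(V^-)$, so
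$\cB=\cC\oplus(\cC\otimes V^-\otimes\cB)$. By induction the $\cC_d$ have densities, and the reciprocal of their generating series is $1/B+z/4$.
\end{proof}

\section{Dimension bounds}\label{sec:bounds}
By Theorem~\ref{thm:relations}, the two limits in \eqref{equ:main} are the lower and upper densities of $\cI_d$. We computed them for $d\le2$ after
Lemma~\ref{lem:density}. So the next two propositions complete the proof of Theorem~\ref{thm:dimension}.

\begin{prop}
The upper density of $\cI_d$ is at most $b_d$.
\end{prop}
\begin{proof}
Write $V'=V\oplus V^{\rm odd}$, where the part $V^{\rm odd}$ of odd degree has density $\frac14$. Since $\phi\circ1=\phi$, Lemma~\ref{lem:action} gives
$\cI_d=\cC_d\cdot1+\cC_{d-1}\cdot V^{\rm odd}$. By Corollary~\ref{cor:quadratic} the upper density is at most $a_d+a_{d-1}/4=b_d$.
\end{proof}

For the lower bound we isolate one term of $\sA_d$ by means of a fixed vector. A similar device is used for the Steinberg module by
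Charlton, Radchenko and Rudenko \cite{CRR}.

\begin{prop}
The lower density of $\cI_d$ is at least $1/(6^d-2^d)$.
\end{prop}
\begin{proof}
Let $\Delta$ be the abelian group of order $4^d$ generated by $D$ and the exchanges $u_i\leftrightarrow v_i$. Let $\varepsilon$ be the sum of its elements, so that
$V^{\otimes d}=\cP_d|\varepsilon$. By the definition of $\circ$, we have $\sA_dF=F|\mathsf s$ for an element
\begin{equation*}
\mathsf s=g_0+\sum\pm g\in\Z[\Gamma],
\end{equation*}
where $g_0$ is a permutation matrix and, for each other $g$, some coordinate of $gv$ is a difference $v_a-v_b$.
Let $G$ be the image modulo $3$ of the group generated by $\Gamma$ and $\Delta$. By Lemma~\ref{lem:transfer}\,(i), it is enough to show that
$\varepsilon\mathsf s$ has rank at least $|G|/(6^d-2^d)$ on $\F_3[G]$. This rank is the dimension of the span of the linear forms
\begin{equation*}
\lambda_h:F\mapsto F(g_0h)+\sum\pm F(gh)\qquad(h\in G)
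\end{equation*}
on the functions on $\Delta\backslash G$.

Let $H=\GL_d(\F_3)\subset G$ be the image of $\Gamma$. Then $H\cap\Delta=D$. Let $\Omega\subset H$ be the set of matrices with first column
${}^t(1,\dots,1)$, so that $|\Omega|=|H|/(3^d-1)$. For $h\in\Omega$ the cosets $Dg_0h$ are distinct. They differ from all cosets $Dgh'$ with
$h'\in\Omega$ and $g\neq g_0$ in $\mathsf s$, because the first column of $gh'$ contains a zero. So for each $y\in G$ the forms $\lambda_{hy}$,
$h\in\Omega$, are linearly independent. Let $K_y$ be their span. It is supported on the image of $Hy$ in $\Delta\backslash G$.

Fix a total order on $\Delta\backslash G$, and let $y$ run over representatives of $H\backslash G$. The nonzero elements of $K_y$ have $|\Omega|$
different leading points. Each coset of $\Delta$ meets at most $[\Delta:D]=2^d$ cosets $Hy$. Hence the elements of $\sum_yK_y$ have at least
\begin{equation*}
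2^{-d}\,\frac{|G|}{|H|}\,|\Omega|=\frac{|G|}{6^d-2^d}
\end{equation*}
different leading points, and this bounds the dimension from below.
\end{proof}

\section{Numerical data}
Table~\ref{Table:constants} lists the constants of Theorem~\ref{thm:dimension}. For large $d$, the constant $b_d$ is of order
$(36-12\sqrt7)^{-d}\approx4.25^{-d}$.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|}\hline
$d$ & 1 & 2 & 3 & 4\\ \hline
upper bound $b_d$ & $1/2$ & $35/288$ & $11/384$ & $559/82944$\\ \hline
proved lower bound & $1/2$ & $35/288$ & $1/208$ & $1/1280$\\ \hline
\end{tabular}
\medskip
\caption{Proportion of independent bi-brackets of depth $d$.}\label{Table:constants}
\end{table}

Theorem~\ref{thm:relations}\,(i) also gives a bound in each weight:
\begin{equation}\label{equ:exact}
\dim\sZ_{w,d}\ge1+\sum_{j=1}^d\dim(\cI_j)_{\le w-j}.
\end{equation}
By Lemma~\ref{lem:action} and the proof of Lemma~\ref{lem:density}, the spaces $\cI_1$ and $\cI_2$, graded by weight, have the Hilbert series
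$x(1+x)\mathsf D^2$ and $x^2(1+x)\mathsf D^4-\mathsf{DM}_2$. Table~\ref{Table:depth2} compares \eqref{equ:exact} for $d=2$ with the
lower bounds computed from $q$-expansions in \cite{BachmannKu}. The difference equals the number of cusp forms and their derivatives in these weights.

\begin{table}[h]
\begin{tabular}{|c||c|c|c|c|c|c|c|}\hline
$w$ & 8 & 9 & 10 & 11 & 12 & 13 & 14\\ \hline
bound \eqref{equ:exact} & 65 & 90 & 126 & 167 & 221 & 284 & 366\\ \hline
computed in \cite{BachmannKu} & 65 & 90 & 126 & 167 & 222 & 285 & 368\\ \hline
\end{tabular}
\medskip
\caption{Lower bounds for $\dim\sZ_{w,2}$.}\label{Table:depth2}
\end{table}

\section{Conclusions}
In each depth $d$, the explicit map $\sA_d$ governs the linear relations among $q$-MZVs. The depth $d$ part of every relation annihilates its image.
Conversely, the functionals that annihilate its image give relations, apart from $O(w^{2d-1})$ further conditions. The relations coming from pairs of period
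polynomials already reduce the dimension to the leading term conjectured by Bachmann and K\"uhn, and a positive proportion of the bi-brackets
remains independent.

Two problems are left open. To prove \eqref{equ:bd} for $d\ge3$, one must show that the kernel of
$\cC_d\oplus(\cC_{d-1}\otimes V^{\rm odd})\to\cP_d$ has density zero. By our results this is necessary and sufficient, and it is a statement about
polynomials alone. The lower order terms of \eqref{equ:BK} would require, in addition, exact versions of Proposition~\ref{prop:N} and
Corollary~\ref{cor:quadratic}.

\end{document}
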